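\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{\indent\sc Condition}

\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\pagestyle{plain}

\title[The Hosono--Koike formula]{A short proof of the Hosono--Koike formula for metrics with minimal singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hosono and Koike determined the minimal singularities of metrics on a big line bundle whose stable base locus is smooth, has a holomorphic tubular neighborhood, and has a split negative normal bundle. We derive their formula from elementary properties of plurisubharmonic functions, without $L^2$ estimates or sheaf cohomology. The proof also shows that their hypothesis on the canonical bundle of the base locus is unnecessary.
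\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give a short proof of the main theorem of Hosono and Koike \cite{HK}, which describes a {\it metric with minimal singularities} on a big line bundle near its stable base locus.

Such metrics exist on every pseudo-effective line bundle over a projective manifold \cite{DPS}, but their singularities are seldom known explicitly. Koike computed them for Nakayama's example of a line bundle without Zariski decomposition \cite{N, K1}. He then treated a class of line bundles, including Zariski's example, whose stable base locus is a smooth hypersurface \cite{K2}. The theorem of \cite{HK} deals with base loci of any codimension, in the following setting.

Let $X$ be a projective manifold and let $L$ be a big line bundle on $X$.

\begin{condition}\label{cond}
(i) The stable base locus $Y={\bf B}(L)$ is a connected submanifold of codimension $r\geq1$.\\
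(ii) Its normal bundle is a sum $N=N_1\oplus\cdots\oplus N_r$ of negative line bundles.\\
(iii) $Y$ has a {\it holomorphic tubular neighborhood}: some neighborhood of $Y$ in $X$ is biholomorphic to a neighborhood of the zero section in $N$, by a map which is the identity on $Y$.
\end{condition}

We identify these two neighborhoods and use coordinates $(z,y)$ on $N$. Here $y$ is a coordinate on $Y$, and $z_\lambda$ is the fiber coordinate of $N_\lambda$ in a local holomorphic frame. Put $|\alpha|=\alpha_1+\cdots+\alpha_r$, $\Delta=\{\alpha\in\mathbb{R}^r_{\geq0}\mid|\alpha|\leq1\}$, and
\[
\Box_L=\Bigl\{\alpha\in\Delta\Bigm| c_1(L|_Y)+\sum_{\lambda}\alpha_\lambda c_1(N_\lambda^{-1})\text{ is pseudo-effective}\Bigr\}.
\]

\begin{theorem}\label{thm:main}
Assume Condition \ref{cond}, and assume that each $L|_Y\otimes N_\lambda^{-1}$ is positive. Let $h_{L|_Y}$ and $h_{N_\lambda}$ be any smooth Hermitian metrics on $L|_Y$ and $N_\lambda$. Denote by $(\varphi_\alpha)_e$ the local weight of the equilibrium metric of $h_{L|_Y}\otimes h_{N_1}^{-\alpha_1}\otimes\cdots\otimes h_{N_r}^{-\alpha_r}$. Then, near each point of $Y$, the local weight of a metric $h_{\min,L}$ with minimal singularities on $L$ satisfies
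\begin{equation}\label{eq:main}
\varphi_{\min,L}(z,y)=\log\max_{\alpha\in\Box_L}\Bigl(\prod_{\lambda=1}^r|z_\lambda|^{2\alpha_\lambda}\Bigr)e^{(\varphi_\alpha)_e(y)}+O(1),
\end{equation}
with the convention $0^0=1$.
\end{theorem}

In \cite{HK} this is proved under the further assumption that each $K_Y^{-1}\otimes N_\lambda^{-1}$ is positive. The coordinates above are those in which the proof in \cite{HK} establishes the formula, and any tubular neighborhood and any frames may be used. They cannot be replaced by arbitrary defining functions of $Y$ with the same differentials (see \S\ref{sec:example}).

Setting $z=0$ in \eqref{eq:main} leaves only the term $\alpha=0$. Thus the following consequence, drawn in \cite{HK}, also holds without the assumption on $K_Y$.

\begin{corollary}
In the situation of Theorem \ref{thm:main}, if $L|_Y$ is pseudo-effective, then $h_{\min,L}|_Y$ is a metric with minimal singularities on $L|_Y$.
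\end{corollary}

The proof in \cite{HK}, which follows the method of \cite{K2}, has two long steps. First, the formula is proved on a projective bundle compactifying $N$. This uses Demailly's approximation theorem, uniform estimates for Bergman-type metrics, an orthogonal decomposition of sections, and the evaluation of fiber integrals. Second, $L$ is identified near $Y$ with a line bundle on this model, by means of the Kodaira vanishing theorem and a theorem of Rossi.

We replace the first step by a convexity argument. The maximum of a plurisubharmonic weight over a polydisc in a fiber of $N$ is convex in the logarithms of the radii. The exponent $\alpha$ in \eqref{eq:main} is the slope of a supporting hyperplane, and the corresponding intercept is a plurisubharmonic weight on $Y$ by Kiselman's minimum principle \cite{Ki}. We avoid the second step altogether. The curvature forms of $L$ and of the pull-back of $L|_Y$ differ by an error which is dominated by the Levi form of a norm on $N$. Since this norm is bounded near $Y$, adding it does not affect singularities.

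The gluing by a maximum at the end of our proof is the one used in \cite{K2, HK}. Combining the Legendre transform with the minimum principle is a familiar way to study envelopes; the closest instance we know is the work of Ross and Witt Nystr\"om on the product of a manifold with a disc \cite[\S6]{RW} (see also \cite{WN}). Lemma \ref{lem:norm} is a variant of the standard device of adding a multiple of the squared distance to a submanifold, as in \cite[Proposition 2.1]{CGZ}. That device needs strict positivity along the submanifold. We use the first power of the distance instead, and the negativity of $N$ supplies the missing positivity.

In \S2 we fix notation and, to keep the note self-contained, prove the case of the minimum principle that we need. In \S3 we treat a polydisc bundle in $N$. In \S4 we deduce Theorem \ref{thm:main}, and \S5 contains an example concerning the coordinates.

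\section{Preliminaries}

\subsection{Singular Hermitian metrics}\label{sec:shm}
We abbreviate plurisubharmonic to psh, and we count the constant $-\infty$ as psh. We use the following basic facts \cite[Chapter I, \S5]{D}.
\begin{itemize}
\item Decreasing limits of psh functions are psh. So is the upper semicontinuous regularization of the supremum of a family of psh functions which is locally uniformly bounded above.
\item An inequality between two psh functions holds everywhere if it holds almost everywhere.
\item A continuous function which is psh outside a nowhere dense analytic subset is psh.
\item A psh function on a convex tube domain which is independent of the imaginary parts is convex or identically $-\infty$.
\end{itemize}

Let $\theta$ be a smooth closed real $(1,1)$-form. A function $u$ is {\it $\theta$-psh} if $\varphi+u$ is psh whenever $\theta=\ddbar\varphi$ locally. On a compact manifold we put
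\[
V_\theta=\sup\{u\mid u\text{ is $\theta$-psh and }u\leq0\}.
\]
This function is $\theta$-psh, because its upper semicontinuous regularization belongs to the family. On a connected compact K\"ahler manifold, $V_\theta\not\equiv-\infty$ exactly when the class of $\theta$ is pseudo-effective.

Suppose that $\theta=\ddbar\varphi$ is the curvature of a smooth metric $e^{-\varphi}$ on a pseudo-effective ($\mathbb{R}$-)line bundle. The {\it equilibrium metric} has local weight $\varphi_e=\varphi+V_\theta$, which is the largest psh weight below $\varphi$. A metric with psh weight has {\it minimal singularities} if and only if its weight is $\varphi_e+O(1)$.

\subsection{Notation on the normal bundle}\label{sec:notation}
From now on we are in the situation of Theorem \ref{thm:main}. Let $\pi\colon N\to Y$ be the projection, and fix a K\"ahler form $\omega$ on $Y$. Let $\varphi$ and $\tau_\lambda$ be the local weights of $h_{L|_Y}$ and $h_{N_\lambda}^{-1}$, and let $\theta$ and $\omega_\lambda$ be their curvature forms. For $\alpha\in\mathbb{R}^r_{\geq0}$ put
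\[
\varphi_\alpha=\varphi+\sum_\lambda\alpha_\lambda\tau_\lambda,\qquad
\theta_\alpha=\theta+\sum_\lambda\alpha_\lambda\omega_\lambda,\qquad
V_\alpha=V_{\theta_\alpha},
\]
so that $(\varphi_\alpha)_e=\varphi_\alpha+V_\alpha$. The norms on the summands of $N$ and their logarithms,
\[
\rho_\lambda=|z_\lambda|e^{\tau_\lambda(y)/2},\qquad \ell_\lambda=\log\rho_\lambda^2,
\]
are globally defined on $N$. We write $\tau=(\tau_1,\dots,\tau_r)$ and $\ell=(\ell_1,\dots,\ell_r)$.

\subsection{The minimum principle}
The next lemma is a special case of \cite[Theorem 2.2]{Ki}. Proofs by analytic discs are known (see \cite[\S4]{LP}), and we claim no novelty for the one below.

\begin{lemma}[Kiselman]\label{lem:min}
Let $\tau_1,\dots,\tau_r$ be continuous psh functions on an open set $U\subset\mathbb{C}^n$, and let
\[
\Omega=\{(w,y)\in\mathbb{C}^r\times U\mid \re w_\lambda+\tau_\lambda(y)<0\text{ for all }\lambda\}.
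\]
If $M$ is psh on $\Omega$ and independent of $\im w$, then $\chi(y)=\inf_wM(w,y)$ is psh on $U$.
\end{lemma}

\begin{proof}
The set $\{\chi<c\}$ is the projection of the open set $\{M<c\}$, so $\chi$ is upper semicontinuous. Let $y(\zeta)$, $|\zeta|\leq1$, be an affine disc in $U$, and let $g$ be a continuous function on the unit circle $S^1$ with $g>\chi\circ y$. The set
\[
G=\{(\zeta,s)\in S^1\times\mathbb{R}^r\mid (s,y(\zeta))\in\Omega,\ M(s,y(\zeta))<g(\zeta)\}
\]
is open, and its fibers over $S^1$ are nonempty and convex. Patching constant local sections by a partition of unity, we get a continuous section of $G$. By Weierstrass approximation we may take it to be $\re w(\zeta)$ for a holomorphic polynomial map $w\colon\mathbb{C}\to\mathbb{C}^r$.

The subharmonic functions $\re w_\lambda+\tau_\lambda\circ y$ are negative on $S^1$, hence on the whole disc. So the disc $(w(\zeta),y(\zeta))$ lies in $\Omega$, and
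\[
\chi(y(0))\leq M(w(0),y(0))\leq\frac1{2\pi}\int_{S^1}g\,|d\zeta|.
\]
Letting $g$ decrease to $\chi\circ y$ gives the sub-mean value inequality for $\chi$.
\end{proof}

\section{Polydisc bundles}

\subsection{The formula on a polydisc bundle}
Let $D=\{\rho_1<1,\dots,\rho_r<1\}\subset N$. Define a function on $N$ by
\begin{equation}\label{eq:Vhat}
\widehat V(z,y)=\max_{\alpha\in\Box_L}\bigl(\alpha\cdot\ell(z,y)+V_\alpha(y)\bigr),
\end{equation}
where $0\cdot(-\infty)=0$. The main term on the right of \eqref{eq:main} is exactly $\varphi+\widehat V$.

Let $e_1,\dots,e_r$ be the standard basis of $\mathbb{R}^r$. Since $L|_Y\otimes N_\lambda^{-1}$ is positive, there is a smooth $\theta_{e_\lambda}$-psh function on $Y$. Hence $e_\lambda\in\Box_L$, and there is a constant $C\geq0$ with $V_{e_\lambda}\geq-C$ for all $\lambda$.

\begin{theorem}\label{thm:model}
$(i)$ The maximum in \eqref{eq:Vhat} is attained. The function $\widehat V$ is $\pi^*\theta$-psh, and $\widehat V\leq0$ on $D$.\\
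$(ii)$ Assume that $\omega_\lambda>0$ for all $\lambda$. Then every $\pi^*\theta$-psh function $u\leq0$ on $D$ satisfies $u\leq\widehat V+C$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:model} $(i)$}
Fix $\alpha$ and put $W_\varepsilon=V_{\theta_\alpha+\varepsilon\omega}$ for $\varepsilon>0$. For $\beta$ near $\alpha$ we have $\theta_\beta\leq\theta_\alpha+\varepsilon\omega$, so $V_\beta\leq W_\varepsilon$. As $\varepsilon\downarrow0$, the functions $W_\varepsilon$ decrease to a nonpositive $\theta_\alpha$-psh function, which is at most $V_\alpha$. Since each $W_\varepsilon$ is upper semicontinuous, it follows that $(\alpha,y)\mapsto V_\alpha(y)$ is upper semicontinuous.

Thus $\alpha\cdot\ell+V_\alpha$ is upper semicontinuous on $\Delta\times N$. The set $\Delta$ is compact, and $V_\alpha\equiv-\infty$ for $\alpha\in\Delta\setminus\Box_L$. So the maximum is attained and $\widehat V$ is upper semicontinuous. Now $\varphi+\widehat V$ is the maximum of the psh functions $\sum_\lambda\alpha_\lambda\log|z_\lambda|^2+(\varphi_\alpha)_e$, and is therefore psh. Finally $\widehat V\leq0$ on $D$, because there $\ell_\lambda<0$ and $V_\alpha\leq0$. \qed

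\subsection{Proof of Theorem \ref{thm:model} $(ii)$}
For $t\in\mathbb{R}^r_{<0}$, $y\in Y$ and $\alpha\in\mathbb{R}^r_{\geq0}$, put
\begin{align*}
m(t,y)&=\max\{u(z,y)\mid\ell_\lambda(z,y)\leq t_\lambda\text{ for all }\lambda\},\\
v_\alpha(y)&=\inf_{t\in\mathbb{R}^r_{<0}}\bigl(m(t,y)-\alpha\cdot t\bigr).
\end{align*}
Over a coordinate chart of $Y$, consider the function
\[
M(w,y)=\max_{|\zeta_1|,\dots,|\zeta_r|\leq1}(\varphi+u)(\zeta_1e^{w_1/2},\dots,\zeta_re^{w_r/2},y)
\]
on the set $\Omega$ of Lemma \ref{lem:min}. It is the maximum of a compact, jointly upper semicontinuous family of psh functions, so it is psh. Moreover
\[
M(w,y)=\varphi(y)+m(\re w+\tau(y),y).
\]
Hence $m(\cdot,y)$ is convex or identically $-\infty$, and
\[
\varphi_\alpha(y)+v_\alpha(y)=\inf_w\bigl(M(w,y)-\alpha\cdot\re w\bigr).
\]
By Lemma \ref{lem:min}, $v_\alpha$ is $\theta_\alpha$-psh. Since $m\leq0$, letting $t\to0$ shows that $v_\alpha\leq0$. Therefore $v_\alpha\leq V_\alpha$.

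By $(i)$, it suffices to prove $u\leq\widehat V+C$ almost everywhere. So take a point $x=(z,y)\in D$ with $z_1\cdots z_r\neq0$ and $u(x)>-\infty$, and put $t=\ell(x)$. The function $m(\cdot,y)$ is then finite, convex, and nondecreasing in each variable. Hence it has a supporting hyperplane at $t$, with some slope $\alpha\in\mathbb{R}^r_{\geq0}$. For this $\alpha$ the infimum defining $v_\alpha(y)$ is attained at $t$, so
\[
u(x)\leq m(t,y)=\alpha\cdot t+v_\alpha(y)\leq\alpha\cdot\ell(x)+V_\alpha(y).
\]
If $|\alpha|\leq1$, then $\alpha\in\Box_L$ because $V_\alpha(y)>-\infty$, and we get $u(x)\leq\widehat V(x)$. If $|\alpha|>1$, let $\ell_\mu(x)$ be the largest of the negative numbers $\ell_\lambda(x)$. Then
\[
u(x)\leq|\alpha|\,\ell_\mu(x)\leq\ell_\mu(x)\leq\widehat V(x)-V_{e_\mu}(y)\leq\widehat V(x)+C.
\]
This proves $(ii)$. \qed

\section{Proof of the main result}

\subsection{Comparison of the curvature forms}
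A change of the metrics $h_{L|_Y}$ and $h_{N_\lambda}$ alters $\varphi_\alpha$ by an amount bounded uniformly in $\alpha\in\Delta$. The same bound holds for $(\varphi_\alpha)_e$, the largest psh weight below $\varphi_\alpha$. So it suffices to prove \eqref{eq:main} for one choice of metrics.

Take a smooth metric $h$ on $L$, with curvature $\Theta$, and let $h_{L|_Y}=h|_Y$. Choose $h_{N_\lambda}$ with $\omega_\lambda>0$, and multiply it by a large constant so that $\overline D$ lies in the tubular neighborhood. Put
\[
\eta=\Theta-\pi^*\theta,\qquad \rho=\rho_1+\cdots+\rho_r.
\]
The form $\eta$ is smooth and closed near $\overline D$, and its pull-back to $Y$ is zero. On $D$ we have $0\leq\rho\leq r$.

\begin{lemma}\label{lem:norm}
There is a constant $A>0$ such that $A\rho$ is both $\eta$-psh and $(-\eta)$-psh on $D$.
\end{lemma}

\begin{proof}
Put $\nabla z_\lambda=dz_\lambda+z_\lambda\partial\tau_\lambda$. Under a change of frame this form transforms like $z_\lambda$. For a $(1,0)$-vector $\xi$ on $N$ set
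\[
a=|\pi_*\xi|_\omega,\qquad b=\Bigl(\sum_\lambda e^{\tau_\lambda}|\nabla z_\lambda(\xi)|^2\Bigr)^{1/2}.
\]
These are the lengths of the horizontal and vertical parts of $\xi$, where horizontal means annihilated by all $\nabla z_\lambda$. We regard real $(1,1)$-forms as Hermitian forms in $\xi$.

At points of $Y$, horizontal vectors are tangent to $Y$. So the horizontal block of $\eta$ vanishes along $Y$, and is $O(\rho)$ on the compact set $\overline D$. The other blocks are bounded. Using $2ab\leq\rho a^2+b^2/\rho$ and $\rho\leq r$, we find constants $C_1,C_2$ such that, on $D\setminus Y$,
\[
|\eta(\xi)|\leq C_1(\rho a^2+ab+b^2)\leq C_2(\rho a^2+b^2/\rho).
\]

On the other hand, where $z_\lambda\neq0$ we have $\rho_\lambda=e^{\ell_\lambda/2}$, $\partial\ell_\lambda=\nabla z_\lambda/z_\lambda$ and $\ddbar\ell_\lambda=\pi^*\omega_\lambda$. Hence
\[
\ddbar\rho_\lambda=\frac{\rho_\lambda}{2}\,\pi^*\omega_\lambda+\frac{e^{\tau_\lambda}}{4\rho_\lambda}\sqrt{-1}\,\nabla z_\lambda\wedge\overline{\nabla z_\lambda}.
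\]
We sum over $\lambda$, using $\omega_\lambda>0$ and $\rho_\lambda\leq\rho$. This gives a constant $c>0$ with
\[
(\ddbar\rho)(\xi)\geq c\,(\rho a^2+b^2/\rho)
\]
outside $\{z_1\cdots z_r=0\}$. With $A=C_2/c$ we get $A\ddbar\rho\pm\eta\geq0$ outside this analytic subset of $D$. Since $\rho$ is continuous, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The metric $he^{-V_\Theta}$ has minimal singularities, and the local weights of $h$ and $h_{L|_Y}$ are smooth. So it is enough to show that $V_\Theta=\widehat V+O(1)$ on $D$.

By Lemma \ref{lem:norm}, the nonpositive function $V_\Theta+A(\rho-r)$ is $\pi^*\theta$-psh on $D$. Theorem \ref{thm:model} $(ii)$ gives
\[
V_\Theta\leq\widehat V+C+Ar\quad\text{on }D.
\]

For the reverse inequality, note that $V_\Theta\geq\frac1k\log|s|^2_{h^k}$ for every $s\in H^0(X,L^k)$ with $|s|_{h^k}\leq1$. Since ${\bf B}(L)=Y$, the function $V_\Theta$ is locally bounded on $X\setminus Y$. Take a compact neighborhood $K\subset D$ of $Y$, and a constant $B\geq0$ with $V_\Theta\geq-B$ on $X\setminus K$.

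By Theorem \ref{thm:model} $(i)$ and Lemma \ref{lem:norm}, the function $u=\widehat V+A(\rho-r)-B$ is $\Theta$-psh on $D$, and $u\leq-B$. So $\max\{u,V_\Theta\}$ coincides with $V_\Theta$ on $D\setminus K$, and extends by $V_\Theta$ to a nonpositive $\Theta$-psh function on $X$. By the definition of $V_\Theta$, this forces $u\leq V_\Theta$. Hence
\[
\widehat V-Ar-B\leq V_\Theta\quad\text{on }D,
\]
and the proof is complete. \qed

\section{An example}\label{sec:example}

The introduction of \cite{HK} requires of the defining functions $z_\lambda$ only that $dz_\lambda$ generate $N_\lambda^{-1}$, and remarks that the formula is independent of the coordinates. The following example shows that some further restriction, such as the one in \S1, is necessary.

Let $X=\mathbb{P}(\mathcal{O}(4)\oplus\mathcal{O}(1)\oplus\mathcal{O}(-1))$ be the bundle of hyperplanes over $\mathbb{P}^1$, with projection $\pi$. Let $L=\mathcal{O}_X(1)$ and $Y=\mathbb{P}(\mathcal{O}(-1))$. Since $L\otimes\pi^*\mathcal{O}(2)$ is ample and $L\otimes\pi^*\mathcal{O}(-4)$ is effective, $L$ is big. The common zero set of the sections of $L$ is $Y$, and $\deg L|_Y=-1$, so ${\bf B}(L)=Y$. The complement of the divisor $\mathbb{P}(\mathcal{O}(4)\oplus\mathcal{O}(1))$ is the total space of $N=\mathcal{O}(-5)\oplus\mathcal{O}(-2)$. Thus all the hypotheses of \cite{HK} hold, and
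\[
\Box_L=\{\alpha\in\Delta\mid5\alpha_1+2\alpha_2\geq1\}.
\]
Choose powers of the Fubini--Study metric on $L|_Y$, $N_1$ and $N_2$. Then $(\varphi_\alpha)_e=\varphi_\alpha$ for $\alpha\in\Box_L$, and Theorem \ref{thm:main} gives
\[
\varphi_{\min,L}=\log\max\{|z_1|^{2/5},|z_2|\}+O(1).
\]
The defining functions $(z_1+z_2^2,z_2)$ have the same differentials along $Y$ as $(z_1,z_2)$. On $\{z_1=0\}$, however, the formula written in these functions would give $\frac45\log|z_2|+O(1)$, whereas the true value is $\log|z_2|+O(1)$.

\end{document}
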